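\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\R{{\mathfrak R}}
\def\Cr{{\mathfrak C}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\ord{\mathrm{ord}}
\def\res{\mathrm{res}}
\def\ev{\mathrm{ev}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\title{Superelliptic Jacobians and Morse polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f(x)$ be a monic polynomial of degree $n\ge5$ over a subfield $K$ of $\C$, and let $p>1000n$ be a prime. Assume that:
\begin{itemize}
\item the Galois group of $f(x)$ is primitive;
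\item modulo some place above $p$, the $n-1$ critical values of $f(x)$ are distinct and nonzero.
\end{itemize}
We prove that the Jacobian of $y^p=f(x)$ has endomorphism ring $\Z[\zeta_p]$. Zarhin obtained this conclusion for doubly transitive groups that satisfy a condition on indices of subgroups. Our first assumption is needed only when the reduction of $f(x)$ belongs to an explicit family, and every member of that family has a lift with non-simple Jacobian.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines the endomorphism rings of Jacobians of curves $y^p=f(x)$ for polynomials whose Galois group need not be doubly transitive. The group may even be cyclic. The missing information is taken from the reduction of $f(x)$ at the prime $p$ itself.

We first fix the notation. Let $K$ be a subfield of $\C$ and $K_a\subset\C$ its algebraic closure. Let $f(x)\in K[x]$ be monic of degree $n\ge5$ with $n$ distinct roots. The set of roots is $\R_f$, and $\Gal(f)$ is the Galois group over $K$, acting on $\R_f$. For a prime $p>n$, let $C_{f,p}$ be the smooth projective model of $y^p=f(x)$. Its Jacobian $J(C_{f,p})$ has dimension $(n-1)(p-1)/2$. If $\zeta_p$ is a primitive $p$th root of unity, the automorphism $\delta_p:(x,y)\mapsto(x,\zeta_py)$ generates a subring
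$$\Z[\zeta_p]\cong\Z[\delta_p]\subset\End(J(C_{f,p}))$$
of the ring of all $K_a$-endomorphisms.

Zarhin \cite[Th. 1.2]{Z3} proved that this inclusion is an equality if $\zeta_p\in K$ and $\Gal(f)$ contains a doubly transitive group that has no maximal subgroup of index dividing $n-1$.

\begin{defn}
A polynomial of degree $n$ is {\sl Morse} if it has $n-1$ distinct critical points and takes distinct values at them. We say that $f(x)$ has {\sl Morse reduction at $p$} if its coefficients lie in a valuation ring $\mathcal O$ of $K_a$, with residue field $k$ of characteristic $p$, such that the reduction $\bar f\in k[x]$ is Morse and has no repeated roots.
\end{defn}

For $f\in\Z[x]$ this means that $p$ divides neither $\mathrm{disc}(f)$ nor $\mathrm{disc}_t(\mathrm{disc}_x(f(x)-t))$. Recall that a {\sl block} of a permutation group is a subset that is equal to, or disjoint from, each of its translates. Our main result is the following.

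\begin{thm}\label{main}
Let $n\ge5$ and let $p>1000n$ be a prime at which $f(x)$ has Morse reduction. Assume that:
\begin{itemize}
\item[(i)] $f(x)$ is irreducible over $K$;
\item[(ii)] $\Gal(f)$ has no block $X$ with $1<|X|<2n^2/p$.
\end{itemize}
Then $\End(J(C_{f,p}))=\Z[\delta_p]$. In particular, $J(C_{f,p})$ is absolutely simple.
\end{thm}

\begin{cor}\label{prim}
Let $n\ge5$ and let $p>1000n$ be a prime at which $f(x)$ has Morse reduction. If $\Gal(f)$ is primitive, or if $f(x)$ is irreducible and $p>n^2$, then $\End(J(C_{f,p}))=\Z[\delta_p]$.
\end{cor}

For most reductions no Galois hypothesis is needed at all, and we can say exactly for which ones.

\begin{defn}
A polynomial in $k[x]$ is {\sl exceptional} if it has the form
\begin{equation}\label{exc}
AB\prod_{j=1}^s(A^a-c_jB^b),
\end{equation}
where $A,B\in k[x]$ are monic, $c_j\in k$, and $a,b,s$ are positive integers with
$$\deg A^a>\max(\deg B^b,1),\qquad p\mid sab+a+b.$$
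\end{defn}

\begin{thm}\label{free}
Let $n\ge5$ and let $p>1000n$ be a prime at which $f(x)$ has Morse reduction $\bar f$.
\begin{itemize}
\item[(i)] If $\bar f$ is not exceptional, then $\End(J(C_{f,p}))=\Z[\delta_p]$.
\item[(ii)] If $\bar f$ is exceptional, then it has a monic lift $f_1\in\mathcal O[x]$ such that $J(C_{f_1,p})$ is not simple.
\end{itemize}
\end{thm}

\begin{rem}
Besides \cite{Z3}, the closest earlier result is \cite[Th. 1.1]{Z2}, where for $p>n$ only {\sl normal} subgroups of index dividing $n-1$ are excluded. Both need double transitivity, which guarantees that only scalars commute with the Galois action on $\ker(1-\delta_p)$. Theorem \ref{main} needs neither double transitivity, nor a condition on subgroups of index dividing $n-1$, nor $\zeta_p\in K$. Example \ref{cyc} applies it to cyclic Galois groups, for every $p>1000n$.
\end{rem}

\begin{rem}
Primitivity alone is not enough. For prime $n$ the polynomial $x^n-2$ has a doubly transitive Galois group over $\Q$, and $y^p=x^n-2$ has an automorphism of order $n$. One would like to determine all exceptions with primitive group, for every $p>n$ and every type of reduction. We do not achieve this, so our theorems do not contain Zarhin's. The constant $1000$ is not optimized. For $n<p\le1000n$, Theorem \ref{adm} still gives a sufficient condition that can be tested by linear algebra over $k$.
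\end{rem}

\begin{rem}
The study of the centralizer of $\delta_p$ through its action on $\ker(1-\delta_p)$ is due to Zarhin. Section \ref{jac} combines it with the descent map of \cite{PS,Sch} and with logarithmic derivatives, which are the standard tool for divisor classes on surfaces $z^p=g(x,w)$ in characteristic $p$ \cite{Bl,La}. The coefficients that occur there are the solutions of the KZ equations modulo $p$ from \cite{SV}, and the case $u=1$ of \eqref{orth} is their known orthogonality (cf. \cite{VV}). The auxiliary polynomials of Section \ref{supp} are modelled on the Welch--Berlekamp method for decoding Reed--Solomon codes (cf. \cite{Su}).
\end{rem}

Sections \ref{corr}--\ref{inv} take place in characteristic $p$. In Section \ref{corr} we classify certain correspondences that preserve $df/f$. In Section \ref{supp} we introduce admissible operators and show that they are supported on these correspondences. Section \ref{inv} finds their invariant subspaces. In Section \ref{jac} we prove that endomorphisms of the Jacobian give admissible operators. Section \ref{proofs} contains the proofs of the main results and two examples.

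\section{Morse polynomials and correspondences}\label{corr}
In Sections \ref{corr}--\ref{inv}, $k$ is an algebraically closed field of characteristic $p>1000n$, and $f\in k[x]$ is a monic Morse polynomial of degree $n\ge5$ without repeated roots. Let $\Cr$ be the set of its critical points and $N=|\Cr|=n-1$.

The form $\theta=df/f$ has simple zeros at $\Cr$. It has simple poles at the roots of $f$, with residue $1$, and at $\infty$, with residue $-n$. If a function $x$ on a curve is tame at a place $P$, with ramification index $e_P(x)$, then the pullback $\theta(x)$ satisfies
\begin{equation}\label{tame}
\ord_P\theta(x)+1=e_P(x)(\ord_{x(P)}\theta+1),\quad
\res_P\theta(x)=e_P(x)\,\res_{x(P)}\theta.
\end{equation}
The same formulas hold for any other nonzero form.

\begin{defn}
A {\sl correspondence} is an irreducible curve $\Gamma\subset\mathbb P^1\times\mathbb P^1$ whose coordinates $x,w$ are separating elements of $k(\Gamma)$ with $\theta(x)=\theta(w)$. The last condition means that
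$$f(x)=z^pf(w)\quad\text{for some }z\in k(\Gamma).$$
Put $\rho(\Gamma)=\max(\deg x,\deg w)$. A place $P$ of $k(\Gamma)$ is {\sl good} if $x(P),w(P)\in\Cr$ and $e_P(x)=e_P(w)=1$. Let $\nu(\Gamma)$ be the number of good places. We call $\Gamma$ {\sl dense} if $\nu(\Gamma)>\frac23N\rho(\Gamma)$.
\end{defn}

\begin{lem}\label{A}
If $z$ is nonconstant and $\rho(\Gamma)\le4n$, then $\nu(\Gamma)\ge0.9N\rho(\Gamma)$.
\end{lem}

\begin{proof}
By symmetry we may assume that $\deg x=\rho=\rho(\Gamma)$. Since $\rho<p$, both coordinates are tame. The degree $m$ of $z$ satisfies $m\le2n\rho/p<n/125$. Let $t=[k(\Gamma):k(x,z)]$, a divisor of $m$. By the inequalities of Castelnuovo and Riemann \cite[Th. 3.11.3, Cor. 3.11.4]{St}, the genus $g$ of $k(\Gamma)=k(x,z)\,k(w)$ satisfies
$$g\le t\Big(\frac\rho t-1\Big)\Big(\frac mt-1\Big)+(t-1)(\rho-1)\le(\rho-1)(m-1).$$
Hence $\sum_P(e_P(w)-1)\le2g-2+2\rho\le2\rho m$.

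Let $x(P)\in\Cr$. By \eqref{tame}, either $w(P)\in\Cr$ and $e_P(w)=e_P(x)$, or $e_P(w)=2e_P(x)$. So if $P$ is not good, then $e_P(x)\le2(e_P(w)-1)$. Summing over these places, we get $N\rho-\nu(\Gamma)\le4\rho m\le N\rho/10$.
\end{proof}

\begin{lem}\label{B}
\begin{itemize}
\item[(i)] The sum of $\rho(\Gamma)$ over all dense $\Gamma$ is at most $4N$.
\item[(ii)] A dense $\Gamma$ with constant $z$ is the graph of an affine map.
\item[(iii)] Every dense $\Gamma$ satisfies $\nu(\Gamma)\ge0.9N\rho(\Gamma)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) At each $\beta\in\Cr$ choose a formal coordinate $\xi_\beta$ with $f=f(\beta)(1+\xi_\beta^2)$. At a good place centered at $(\beta,\beta')$, the equation $f(x)=z^pf(w)$ gives $\xi_{\beta'}(w)^2=\xi_\beta(x)^2+O(\xi_\beta(x)^p)$. Therefore
$$\xi_{\beta'}(w)=\pm\xi_\beta(x)+O(\xi_\beta(x)^{p-1}).$$
Thus good places fall into $2N^2$ classes $(\beta,\beta',\pm)$, and two branches in the same class meet with multiplicity at least $p-1$.

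Take $t$ distinct dense correspondences, and let $\rho$ and $\nu>\frac23N\rho$ be the sums of their invariants. By the genus formula, the $\delta$-invariants of their union add up to at most $(\rho-1)^2+t-1\le\rho^2$. If $\rho>4N$, then by convexity the number of pairs of branches in a common class is at least
$$\frac\nu2\Big(\frac\nu{2N^2}-1\Big)>\frac{N\rho}3\cdot\frac\rho{12N}=\frac{\rho^2}{36}.$$
This is impossible, since $p-1>36$.

(ii) Here $\Gamma$ is a component of a curve $f(x)=cf(w)$, so $\deg x=\deg w$. The critical values are distinct, so for each $\beta\in\Cr$ this curve contains at most one point $(\beta,\beta')$ with $\beta'\in\Cr$, and that point is a node. Hence $\nu(\Gamma)\le2N$ and $\rho(\Gamma)\le2$. An irreducible curve of bidegree $(2,2)$ has at most one singular point, which would give $\nu(\Gamma)\le N+1\le4N/3$. So $\rho(\Gamma)=1$, and $x,w$ have the same pole.

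(iii) In case (ii) we have $\nu(\Gamma)=N$. Otherwise apply (i) and Lemma \ref{A}.
\end{proof}

\begin{prop}\label{phi}
There is $\phi\in k(x)$ of degree $d$, $1\le d\le4N$, such that the dense correspondences are exactly the components of $\phi(x)=\phi(w)$. Moreover, $\theta=\phi^*\theta_0$ for a rational form $\theta_0$ on $\mathbb P^1$.
\end{prop}

\begin{proof}
For elements of a separable closure of $k(x)$ that are not $p$th powers, write $w_1\sim w_2$ if $(w_1,w_2)$ is a generic point of a dense correspondence. This relation is reflexive and symmetric.

Suppose that $w_1\sim w_2\sim w_3$. Let $d_j$ be the degree of $w_j$ in the field $L=k(w_1,w_2,w_3)$. The divisor of zeros of $f'(w_2)$ in $L$ has degree $Nd_2$. By Lemma \ref{B}(iii), its part over the good places of $k(w_1,w_2)$ has degree at least $0.9N\max(d_1,d_2)$, and similarly for $k(w_2,w_3)$. So the two parts have a common part of degree at least $0.8N\max_jd_j$. At its places $w_2$ is unramified, because a compositum of unramified local extensions is unramified. Then $w_1$ and $w_3$ are unramified there too. Hence the common part is reduced and lies over good places of $k(w_1,w_3)$. Dividing by $[L:k(w_1,w_3)]$, we obtain $w_1\sim w_3$.

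So $\sim$ is an equivalence relation, and the class of $x$ has $d\le4N$ elements. Write
$$\prod_{w\sim x}(X-w)=\sum_jg_j(x)X^j,\qquad g_j\in k(x).$$
If $w\sim x$, the polynomial attached in the same way to $w$ is $\sum g_j(w)X^j$, so $g_j(w)=g_j(x)$. By L\"uroth's theorem the $g_j$ generate a field $k(\phi)$. The extension $k(x)/k(\phi)$ is separable, and the conjugates of $x$ are exactly the $w\sim x$. The function $\theta/d\phi$ equals all its conjugates, so it lies in $k(\phi)$.
\end{proof}

\begin{prop}\label{shape}
If $d>1$, then $f$ is exceptional. More precisely, it has the form \eqref{exc} with $b<p$, and one may take $\phi=A^a/B^b$. Either $\deg AB=1$ or $\deg AB<2n^2/p$. The integer $e=d-b\deg B$ satisfies $p\mid nb+e$.
\end{prop}

\begin{proof}
We may assume that $\phi(\infty)=\infty$. Since $d<p$, formulas \eqref{tame} apply to $\phi$ and $\theta_0$. So $\theta_0$ has simple poles, and their preimages are exactly the poles of $\theta$. Roots of $f$ in one fibre of $\phi$ have the same ramification index, whose inverse is the residue of $\theta_0$.

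Suppose first that $\phi$ is a polynomial. On a dense correspondence, $x$ and $w$ then have the same polar divisor. Comparing residues, we see that $f(x)$ and $f(w)$ have the same zeros with the same multiplicities. So $z$ is constant. By Lemma \ref{B}(ii), the dense correspondences are the graphs of a group of $d<p$ affine maps. This group is cyclic and fixes a point $x_0$. Its generator multiplies $f$ by a constant. That constant is not $1$, because the critical values are distinct. Hence $f(x_0)=0$, and $f$ has the form \eqref{exc} with $A=x-x_0$, $B=1$, $a=e=d$ and $n=sa+1$. It remains to choose $0<b<p$ with $p\mid nb+a$.

Now suppose that $\phi$ has finite poles. They are the roots of a monic factor $B\ne1$ of $f$ and have a common order $b$. The pole at $\infty$ has order $e$, and the residues give $p\mid nb+e$. In particular $b>996$. Let $\theta_0$ have $s+1$ finite poles, over which $\phi$ has indices $e_0\ge\dots\ge e_s$. By the residue theorem,
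\begin{equation}\label{ressum}
1/b+\sum_j1/e_j=0\quad\text{in }k.
\end{equation}
Since $e_0+b<p$, we have $s\ge1$. The form $\theta_0$ has $s$ zeros, so $sd\le N$. On the other hand, $n=\deg B+d\sum1/e_j$. Therefore
$$\sum_j(1-1/e_j)<1+\deg B/d<1+1/996.$$
If $e_1>1$, this forces $e_0=e_1=2$ and $e_j=1$ for $j>1$. Then \eqref{ressum} gives $p\mid sb+1$, although $sb+1\le n$. So $e_1=\dots=e_s=1$. Put $a=e_0$. After an affine change of $\phi$ we get $\phi=A^a/B^b$ and \eqref{exc}, and \eqref{ressum} says that $p\mid sab+a+b$. Finally, $ab\deg AB<(a+b)d$, whence
$$p\deg AB\le(sab+a+b)\deg AB<(a+b)(sd+\deg AB)=(a+b)n\le2n^2.\qedhere$$
\end{proof}

\section{Admissible operators and their supports}\label{supp}
For $\beta\in\Cr$ put $y_\beta=f(\beta)^{1/p}$. These elements are nonzero and distinct. For $0<i<p$ put
$$m_i=\lfloor ni/p\rfloor,\qquad
U_i=\{(g(\beta)y_\beta^{-i})_{\beta\in\Cr}\mid g\in k[x],\ \deg g<m_i\}\subset k^{\Cr}.$$
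Then $\dim U_i=m_i$ and $m_i+m_{p-i}=N$.

\begin{defn}\label{admdef}
A linear operator $T=(T_{\beta\beta'})$ on $k^{\Cr}$ is {\sl admissible} if $T(U_i)\subset U_i$ for all $i$.
\end{defn}

\begin{thm}\label{support}
If $T$ is admissible and $T_{\beta\beta'}\ne0$, then $(\beta,\beta')$ lies on a dense correspondence. In particular, $\phi(\beta)=\phi(\beta')$.
\end{thm}

\begin{proof}
In the affine space with coordinates $(x,z,w)$, consider the set
$$Z=\{(\beta,\,y_\beta/y_{\beta'},\,\beta')\mid T_{\beta\beta'}\ne0\}.$$
A point of $Z$ is determined by its first two coordinates.

Call $z^iw^l$ {\sl allowed} if $0<i\le0.9p$, $0\le l<m_i$ and $l\le2n/3$. In this case $T$ sends $(\beta^ly_\beta^{-i})_\beta$ to $(g(\beta)y_\beta^{-i})_\beta$ with $\deg g<m_i$. Put $\Phi(z^iw^l)=g(x)$, and extend $\Phi$ by $k(x)$-linearity. If $G$ is a $k[x]$-linear combination of allowed monomials, then
\begin{gather}
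\deg\Phi(G)\le\deg_xG+\frac np\deg_zG-1,\label{deg}\\
\Phi(G)(\beta)=\sum_{\beta'}T_{\beta\beta'}\,G(\beta,y_\beta/y_{\beta'},\beta')\qquad(\beta\in\Cr).\label{val}
\end{gather}
A polynomial of degree less than $N$ that vanishes on $\Cr$ is zero. Hence
\begin{equation}\label{kill}
\Phi(G)=0\quad\text{if }G|_Z=0\text{ and }\deg_xG<n/10.
\end{equation}

We shall twice use the following observation.

$(*)$ {\sl Let $\zeta\in k^*$, and let $\omega\in k[x]$ have degree at most $1$. If $(\beta,\zeta,\omega(\beta))\in Z$ for more than $n/2$ values of $\beta$, then the graph of $\omega$ is a dense correspondence.}

Indeed, these $\beta$ are multiple roots of $f(x)-\zeta^pf(\omega(x))$, so this polynomial is zero.

{\bf Step 0: $n\le33$.} The coordinate $z$ takes at most $N(N-1)+1\le993$ values on $Z$. Let $\zeta$ be one of them, and let $G(z)$ be the product of $z-\zeta'$ over the others. For $l=0,1$ put
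\begin{equation}\label{chi}
\chi_l=\zeta^{-i}\Phi(Gz^iw^l),\qquad i=\lceil(l+1)p/n\rceil.
\end{equation}
By \eqref{deg}, $\deg\chi_l\le l$. By \eqref{val}, $\chi_0$ is a nonzero constant, and $(\beta,\zeta,\chi_1(\beta)/\chi_0)\in Z$ for every $\beta\in\Cr$. These are all the points of $Z$ with $z=\zeta$, and $(*)$ applies.

From now on $n\ge34$. Put
$$D=\lfloor n/32\rfloor,\qquad E=32n<0.032p,\qquad i_0=\lceil3Dp/n\rceil,$$
so that $m_{i_0}\ge3D$. We have $(D+1)(E+1)>|Z|$. So for each nonzero linear form $\xi$ in $x,w$ there is a nonzero $Q_\xi\in k[z,\xi]$ that vanishes on $Z$ and has degree at most $E$ in $z$ and at most $D$ in $\xi$. We take $Q_\xi$ squarefree and prime to $z$.

{\bf Step 1: $\Phi$ is a sum of traces.} Fix $l\le2n/3$. The $i$ for which $z^iw^l$ is allowed form an interval containing $[0.7p,0.9p]$, and the latter contains more than $2E$ integers. By \eqref{kill}, the sequence $\Phi(z^iw^l)$ satisfies the linear recurrence over $k(x)$ with characteristic polynomial $Q_x$. The roots $\zeta$ of $Q_x$ are nonzero, and they are simple since $E<p$. Hence, for all allowed monomials,
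$$\Phi(z^iw^l)=\sum_\zeta\psi_{\zeta,l}\,\zeta^i$$
with uniquely determined $\psi_{\zeta,l}$ in the separable closure of $k(x)$.

Let $\zeta\notin k$. Apply \eqref{kill} to $Q_wz^iw^l$ for $E$ consecutive values of $i$, starting at $\lceil0.7p\rceil$. It follows that the sequence $(\psi_{\zeta,l})_l$ satisfies the recurrence with characteristic polynomial $Q_w(\zeta,w)$. This polynomial is nonzero and separable, because $\zeta$ is transcendental over $k$. So
\begin{equation}\label{psi}
\psi_{\zeta,l}=\sum_\omega c_{\zeta,\omega}\,\omega^l\qquad(0\le l\le2n/3),
\end{equation}
where $\omega$ runs over its roots, of which there are at most $D$.

Let $\zeta\in k$. Put $G=Q_x/(z-\zeta)$ and define $\chi_l$ by \eqref{chi} for all $l\le2n/3$. Then $\chi_l=G(x,\zeta)\psi_{\zeta,l}$ with $G(x,\zeta)\ne0$, and $\deg\chi_l<l+n/15$ by \eqref{deg}. By \eqref{val}, $\chi_l(\beta)=\chi_0(\beta)\beta'^{\,l}$ if $Z$ contains a point $(\beta,\zeta,\beta')$, and $\chi_l(\beta)=0$ otherwise. So if $\chi_0=0$, all $\psi_{\zeta,l}$ vanish. Suppose that $\chi_0\ne0$. The polynomials $\chi_0\chi_{l+1}-\chi_1\chi_l$ vanish on $\Cr$ and have degree less than $0.8n<N$. Hence $\chi_l=\chi_0\omega^l$ with $\omega\in k(x)$. Taking $l=\lfloor2n/3\rfloor$, we see that $\omega$ has no finite pole and has degree at most $1$. Since $\chi_0(\beta)\ne0$ for more than $n/2$ values of $\beta$, the graph of $\omega$ is dense by $(*)$. Thus \eqref{psi} holds again, with at most one term.

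By uniqueness, the pairs $(\zeta,\omega)$ with $c_{\zeta,\omega}\ne0$ form a Galois-stable set, and $c_{\zeta,\omega}$ is Galois-equivariant. Each orbit defines an irreducible affine space curve $\Gamma$ with generic point $(x,\zeta,\omega)$. Let $\mathcal G$ be the set of these curves. On the span of the allowed monomials,
\begin{equation}\label{trace}
\Phi(G)=\sum_{\Gamma\in\mathcal G}\mathrm{Tr}_{k(\Gamma)/k(x)}(c_\Gamma G),\qquad c_\Gamma\in k(\Gamma)^*.
\end{equation}
By Lagrange interpolation, the {\sl small} monomials $z^iw^l$ ($0\le i<E$, $0\le l<D$) span the separable $k(x)$-algebra $\prod_\Gamma k(\Gamma)$. Let $\mathcal G'\subset\mathcal G$ consist of the curves on which $z$ is nonconstant. The other curves are lines, which lie in distinct planes $z=\mathrm{const}$.

{\bf Step 2: separating the curves.} Let $\xi=w+cx$ with $c\in k$. For $\Gamma\in\mathcal G'$ let $q_\Gamma\in k[z,\xi]$ be the irreducible polynomial that vanishes on $\Gamma$.

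If a point $S$ is not on $\Gamma$, then $q_\Gamma(S)\ne0$ for all but finitely many $c$. Indeed, if $q_\Gamma(S)=0$, then $z$ and $\xi$ take the values $z(S)$ and $\xi(S)$ at some place of $k(\Gamma)$. Only finitely many places have $z=z(S)$, and a place that serves for two values of $c$ is centered at $S$.

So we can fix $c$ such that each $q_\Gamma$ has no zero in $Z\setminus\Gamma$ and vanishes identically on no other curve of $\mathcal G$. By \eqref{kill}, $\Phi(Q_\xi z^{i_0}M)=0$ for every small monomial $M$. By \eqref{trace} and the nondegeneracy of the trace form, $Q_\xi$ vanishes on every curve of $\mathcal G$. In particular, $\prod_{\mathcal G'}q_\Gamma$ divides $Q_\xi$.

{\bf Step 3: the curves cover $Z$.} Suppose that $S=(\beta,\zeta,\beta')\in Z$ lies on none of them. Let $G$ be the product of the following polynomials:
\begin{itemize}
\item $z^{i_0}\prod_{\mathcal G'}q_\Gamma$;
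\item $z-\zeta'$ for each line of $\mathcal G\setminus\mathcal G'$ in a plane $z=\zeta'\ne\zeta$;
\item $w-\omega(x)$, if $\mathcal G$ contains a line $z=\zeta$, $w=\omega(x)$;
\item $z-y_\beta/y_{\beta''}$ for each $\beta''\in\Cr\setminus\{\beta'\}$.
\end{itemize}
Its monomials are allowed, since $\deg_wG\le D+1<3D$ and $\deg_zG\le i_0+3E$. By \eqref{trace}, $\Phi(G)=0$. But \eqref{val} gives $\Phi(G)(\beta)=T_{\beta\beta'}G(S)\ne0$, a contradiction.

It remains to prove that each $\Gamma\in\mathcal G'$ projects onto a dense correspondence.

{\bf Step 4: $\Gamma$ contains many points of $Z$.} The polynomial $G=z^{i_0}Q_\xi/q_\Gamma$ vanishes on $Z\setminus\Gamma$ and on the other curves of $\mathcal G$, but not identically on $\Gamma$. Choose small monomials $M_1,\dots,M_r$ that form a basis of $k(\Gamma)$ over $k(x)$. Let $\mathcal M$ be the $k$-span of
$$x^j,\quad z^{(p-1)/2}w^j,\quad z^{(p+1)/2}w^j\qquad(0\le j\le\lceil n/2\rceil).$$
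For $\mu\in\mathcal M$ all monomials of $GM_sM_t\mu$ are allowed. Indeed, $\deg_w(GM_sM_t)\le3D-2$, while $m_{i_0}\ge3D$ and $m_{i_0+(p-1)/2}\ge3D-1+\lceil n/2\rceil$. Moreover, the exponents of $z$ and $w$ are less than $0.7p$ and $0.6n$ respectively.

Consider the $r\times r$ matrices $H(\mu)=(\Phi(GM_sM_t\mu))_{s,t}$ over $k[x]$. By \eqref{trace},
\begin{equation}\label{norm}
\det H(1)\ne0,\qquad\det H(\mu)=\det H(1)\cdot\mathrm{Norm}_{k(\Gamma)/k(x)}(\mu).
\end{equation}
By \eqref{deg}, the entries of $H(1)$ have degree at most $4D+3En/p-1<n/4-1$, and those of $H(\mu)$ have degree less than $3n/4$.

Let $n_\beta$ be the number of points of $Z\cap\Gamma$ with $x=\beta$. By \eqref{val}, $H(1)$ has rank at most $n_\beta$ at $x=\beta$. So its determinant vanishes there to order at least $r-n_\beta$. Hence $rN-|Z\cap\Gamma|\le r(n/4-1)$, that is,
\begin{equation}\label{many}
|Z\cap\Gamma|\ge3rn/4.
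\end{equation}
In particular, $r<4n/3$.

{\bf Step 5: $\Gamma$ is a dense correspondence.} Let $\mathfrak D$ be the least effective divisor of $k(\Gamma)$ that bounds the poles of all elements of $\mathcal M$. Choose $\mu\in\mathcal M$ with polar divisor $\mathfrak D$. After adding a constant, we may assume that no zero of $\mu$ lies in the same fibre of $x$ as a pole. Since $x\in\mathcal M$, the norm of $\mu$ then has $\deg\mathfrak D$ finite zeros. By \eqref{norm},
$$\deg\mathfrak D<3rn/4.$$
The polynomial $z^pf(w)-f(x)$ is a sum of products of two elements of $\mathcal M$, so it has fewer than $3rn/2$ poles in $k(\Gamma)$. It vanishes on $Z$ together with its three partial derivatives. So, by \eqref{many}, it has at least $3rn/2$ zeros. Therefore it is zero on $\Gamma$.

It follows that $\theta(x)=\theta(w)$, so $w$ is separating. Also $z\in k(x,w)$, since $z$ is both separable and purely inseparable over this field. Thus $\Gamma$ projects birationally onto a correspondence. The function $w^{\lceil n/2\rceil}$ is a ratio of two elements of $\mathcal M$, so $\deg w\le2\deg\mathfrak D/n<3r/2<2n$. Now Lemma \ref{A} shows that this correspondence is dense.
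\end{proof}

\section{Admissible operators and invariant subspaces}\label{inv}
For a rational function $g$ without poles in $\Cr$, write $\ev(g)=(g(\beta))_\beta\in k^{\Cr}$.

\begin{thm}\label{stable}
Let $T$ be admissible and $d=\deg\phi$.
\begin{itemize}
\item[(i)] If $d=1$, then $T$ is a scalar.
\item[(ii)] Let $d>1$, and let $A,B$ be as in Proposition \ref{shape}. Let $\V$ be the span of the functions $1/(x-\alpha)$, where $\alpha$ runs over the roots of $AB$. Then $T$ preserves $\ev(\V)$.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Theorem \ref{support}, $T$ is diagonal. If $m_i=1$, the line $U_i$ is spanned by a vector with no zero coordinate. So $T$ is a scalar.

(ii) Note that $e\le d<n$. For $1\le j\le n$ define $i_j$ by $0<i_j<p$ and $i_j\equiv-bj\bmod p$. Put
$$\lambda_j=\frac{(1+sa)i_j-aj}p,\qquad\mu_j=\frac{i_j+bj}p=\Big\lceil\frac{bj}p\Big\rceil.$$
These are integers because $p\mid sab+a+b$, and $\lambda_j\ge1$ if $i_j\ge j$. From \eqref{exc} we get
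$$f^{i_j}=(A^{\lambda_j}B^{\mu_j})^p\,\phi^j\prod_{t=1}^s(1-c_t/\phi)^{i_j}.$$
So $y_\beta^{i_j}$ differs from $(A^{\lambda_j}B^{\mu_j})(\beta)$ by a nonzero factor that depends only on $\phi(\beta)$. By Theorem \ref{support}, $T$ commutes with multiplication by such factors. Hence $T$ preserves $\ev(\W_j)$, where
$$\W_j=\{g/(A^{\lambda_j}B^{\mu_j})\mid g\in k[x],\ \deg g<m_{i_j}\}.$$
We have $p(\lambda_j\deg A+\mu_j\deg B)=ni_j-ej$. So the condition on $g$ says that the fraction has pole order less than $\lfloor ej/p\rfloor$ at $\infty$.

Let $\V_j$ be the space of fractions $g/(AB^{\mu_j})$ that satisfy the same condition at $\infty$. Then
$$\V=\V_1\subset\V_2\subset\cdots,\qquad\dim\V_j/\V_1\le dj/p<n/1000.$$
Moreover, $\V_j\subset\W_j$ if $\lambda_j\ge1$, with equality if $\lambda_j=1$. The last case occurs. Indeed, choose $i\equiv p\bmod a$ with $p<(1+sa)i\le p+(1+sa)a$. Then $j=((1+sa)i-p)/a$ lies in $[1,n]$, and $i_j=i$, $\lambda_j=1$.

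Let $\eta\in\V$. By the above, $T\ev(\eta)=\ev(\omega)$ with $\omega\in\V_j$ for some $j\le n$. Take $j$ minimal and suppose that $j>1$. Then $\V_j\ne\V_1$, so $j\ge p/d>1000$. We claim that there is $t<j$ with
\begin{equation}\label{t}
i_t\ge t,\qquad m_{i_t}+\dim\V_j/\V_t\le N.
\end{equation}
Any $t<j$ with $t\le i_t\le3p/4$ will do. If there is no such $t$, then $b<p/4$, and induction gives $i_t=p-bt>3p/4$ for all $t<j$. In this case take $t=j-1$. Since $bj<p/2$, we have $\mu_j=1$ and $\dim\V_j/\V_t\le1$. Since $p\mid nb+e$, we have $nbt\ge2(p-e)>p$. So $m_{i_t}=N-m_{bt}\le N-1$, which proves the claim.

By \eqref{t}, the elements of $\W_t+\V_j$ can be written over the denominator $A^{\lambda_t}B^{\mu_j}$ with numerators of degree less than $N$. So $\ev$ is injective on this sum. Since $\eta\in\W_t$, we have $\ev(\omega)\in\ev(\W_t)$. Hence $\omega\in\W_t\cap\V_j=\V_t$, contrary to the choice of $j$.
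\end{proof}

\section{Cyclic covers and symbols}\label{jac}
We return to $f(x)\in K[x]$. In this section $p>n$ is any prime at which $f$ has Morse reduction $\bar f$. Put $J=J(C_{f,p})$, and let $\Lambda$ be the centralizer of $\delta_p$ in $\End(J)$. It is stable under the Rosati involution $u\mapsto u^\dagger$, because $\delta_p^\dagger=\delta_p^{-1}$. Let $P_\alpha=(\alpha,0)$ for $\alpha\in\R_f$, let $P_\infty$ be the point at infinity, and put
$$V=\Big\{h:\R_f\to\F_p\ \Big|\ \sum_\alpha h(\alpha)=0\Big\}.$$
We use the following known results.

\begin{thm}\label{known}
\begin{itemize}
\item[(i)] The map that sends $h$ to the class of $\sum h(\alpha)(P_\alpha-P_\infty)$ is an isomorphism from $V$ onto $\ker(1-\delta_p)$ \cite[Prop. 3.2]{Sch}, \cite[Prop. 6.2]{PS}.
\item[(ii)] The resulting map $\Lambda/(1-\delta_p)\Lambda\to\End_{\F_p}(V)$ is injective \cite[Prop. 5.3]{Z3}.
\item[(iii)] If $\Lambda\otimes\Q=\Q[\delta_p]$, then $\End(J)=\Z[\delta_p]$ \cite[Th. 3.6]{Z1}.
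\end{itemize}
\end{thm}

Let $R$ be the image of $\Lambda$ in $\End_{\F_p}(V)$. If $R$ consists of scalars, then by (ii) $\Lambda$ has rank $1$ over $\Z[\delta_p]$. Thus
\begin{equation}\label{crit}
R=\F_p\quad\Longrightarrow\quad\End(J)=\Z[\delta_p].
\end{equation}
The absolute Galois group of $K$ preserves the group $\langle\delta_p\rangle$, and hence $\Lambda$. It permutes the $P_\alpha$ through $\Gal(f)$. So $\Gal(f)$ normalizes $R$.

The objects $\Cr$, $U_i$, $\ev$ and Definition \ref{admdef} make sense for $\bar f$ whenever $p>n$. For $h\in V\otimes k$ put
$$\eta_h(x)=\sum_\alpha\frac{h(\alpha)}{x-\bar\alpha},\qquad\iota(h)=\ev(\eta_h).$$
Since $\bar f\eta_h$ is a polynomial of degree at most $n-2$, the map $\iota:V\otimes k\to k^{\Cr}$ is an isomorphism.

\begin{thm}\label{adm}
For every $u\in R$ the operator $\iota u\iota^{-1}$ is admissible.
\end{thm}

Let $(h_s)$ and $(h_s^*)$ be bases of $V$ that are dual for the form $\sum_\alpha h(\alpha)h'(\alpha)$. This form is nondegenerate on $V$ because $p\nmid n$. Write $\partial$ for the derivative.

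\begin{lem}
For $u\in\Lambda$ and $0<i<p$,
\begin{equation}\label{orth}
\sum_s\partial^{p-1}(\bar f^{\,i}\eta_{h_s})(x)\cdot\partial^{p-1}(\bar f^{\,p-i}\eta_{uh_s^*})(w)=0.
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1.} Let $F=K_a(w)$ and $t=f(x)/f(w)$. The curve $C':z^p=t$ over $F$ is a twist of $C_{f,p}$ by a cocycle with values in $\langle\delta_p\rangle$. So $\Lambda$ acts on its Jacobian over $F$. The curve has the $F$-point $P=(w,1)$. Represent the class $u^\dagger[P-P_\infty]$ by an $F$-rational divisor $\mathfrak d$ that avoids $P_\infty$ and all $P_\alpha$. Let $g\in F(x)^*$ have divisor $x_*\mathfrak d$. Since $p\nmid n$, we can scale $g$ so that $\prod_\alpha g(\alpha)\in F^{*p}$.

Lift $h\in V$ to integers with sum $0$, and put $g_h=\prod(x-\alpha)^{h(\alpha)}$. Its divisor on $C'$ is $p\sum h(\alpha)P_\alpha$. Modulo $F^{*p}$, evaluation of $g_h$ on divisors of degree $0$ is the Kummer map for multiplication by $p$, followed by the Weil pairing with the point $h$ \cite[Th. 2.3]{Sch}. Since $u$ and $u^\dagger$ are adjoint for this pairing, Weil reciprocity gives
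\begin{equation}\label{desc}
\prod_\alpha g(\alpha)^{h(\alpha)}=g_h(\mathfrak d)\equiv g_{uh}(P-P_\infty)=g_{uh}(w)\pmod{F^{*p}}.
\end{equation}

{\bf Step 2.} By \cite[Th. 2.3]{Mi}, the tame symbols at the closed points $\xi$ of the affine line give an exact sequence
$$0\to K_2F\to K_2F(x)\to\bigoplus_\xi F(\xi)^*\to0.$$
Consider $\kappa=\{t,g\}-\sum_\alpha\{x-\alpha,g(\alpha)\}$. Its tame symbol at each root $\alpha$ is trivial. At any other $\xi$ it is $t(\xi)^{\pm\ord_\xi g}$. If $t(\xi)$ is not a $p$th power in $F(\xi)$, then $\xi$ is inert in $C'$, so $p\mid\ord_\xi g$. Thus all the tame symbols are $p$th powers, and
$$\kappa\in K_2F+pK_2F(x).$$

{\bf Step 3.} Extend the valuation of $K_a$ to the Gauss valuation of $K_a(x,w)$. Each nonzero $G\in K_a(x,w)$ is a constant times a unit. Let $\ell(G)\in\Omega^1_{k(x,w)/k}$ be the logarithmic differential of the reduction of that unit. Then $\ell$ is a homomorphism.

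We have $\ell(G)\wedge\ell(1-G)=0$. This is clear if $G$ and $1-G$ are units. If one of them reduces to $0$, the other reduces to $1$. If they are not integral, then $\ell(G)=\ell(1-G)$. So $\{G_1,G_2\}\mapsto\ell(G_1)\wedge\ell(G_2)$ is a homomorphism on $K_2F(x)$. It kills $K_2F$ and $pK_2F(x)$, and hence $\kappa$.

Now $\sum_\alpha\ell(g(\alpha))=0$, and $\sum_\alpha h(\alpha)\ell(g(\alpha))=\eta_{uh}(w)\,dw$ by \eqref{desc}. Therefore
$$\frac{d\bar t}{\bar t}\wedge\ell(g)=\sum_\alpha\frac{dx}{x-\bar\alpha}\wedge\ell(g(\alpha))=\sum_s\eta_{h_s}(x)\,\eta_{uh_s^*}(w)\,dx\wedge dw.$$
Multiply by $\bar f(x)^i\bar f(w)^{p-i}=\bar t^{\,i}\bar f(w)^p$. The left side becomes the exact form $d\big(\bar t^{\,i}\bar f(w)^p\ell(g)\big)/i$. The coefficient of an exact $2$-form is killed by $\partial_x^{p-1}\partial_w^{p-1}$, and this gives \eqref{orth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adm}]
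We write linear maps as matrices, using an $\F_p$-basis of $V$. A superscript $(p)$ means that all entries or coordinates are raised to the $p$th power. Put $q=(p-1)/2$, and define a polynomial $L(X)$ with coefficients in $\mathrm{Hom}(V\otimes k,k^{\Cr})$ by
$$(L(X)h)_\beta=\text{coefficient of }(x-\beta)^{p-1}\text{ in }\ \eta_h\sum_{j=0}^q\binom Xj\Big(\frac{\bar f}{\bar f(\beta)}-1\Big)^j.$$
The function $\bar f/\bar f(\beta)-1$ has a zero of order exactly $2$ at $\beta$. So the coefficient of $X^q$ is an invertible diagonal matrix times $\iota$, and $\deg\det L=Nq$. For the same reason,
$$(L(i)h)_\beta=-\bar f(\beta)^{-i}\,\partial^{p-1}(\bar f^{\,i}\eta_h)(\beta)\qquad(0\le i<p).$$
In particular, $L(0)=\iota^{(p)}$.

For $i>0$, $\partial^{p-1}(\bar f^{\,i}\eta_h)$ is a polynomial in $x^p$ of degree less than $m_i$. So the image of $L(i)$ lies in $U_i^{(p)}$, and its codimension is at least $N-m_i$. The codimensions add up to at most $\deg\det L=Nq=\sum_i(N-m_i)$. Hence the image of $L(i)$ is exactly $U_i^{(p)}$.

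By \eqref{orth}, the matrix polynomial
$$Y_u(X)=\sum_s\big(L(X)uh_s^*\big)\big(L(-X)h_s\big)^{\mathrm t}$$
vanishes on $\F_p^*$. Its degree is at most $p-1$, so $Y_u(X)=(1-X^{p-1})Y_u(0)$. On the other hand, $Y_u=LuL^{-1}Y_1$ and $Y_1(0)$ is invertible. So $LuL^{-1}$ is constant. Its value at $0$ is $T^{(p)}$, where $T=\iota u\iota^{-1}$, because $u$ has entries in $\F_p$. Thus $T^{(p)}L(i)=L(i)u$. It follows that $T^{(p)}$ preserves $U_i^{(p)}$, and so $T$ preserves $U_i$.
\end{proof}

\section{Jacobians of polynomials with Morse reduction}\label{proofs}
We apply Sections \ref{corr}--\ref{inv} to $\bar f$, with $d=\deg\phi$ as in Proposition \ref{phi}.

\begin{proof}[Proof of Theorem \ref{free}]
(i) By Proposition \ref{shape}, $d=1$. Theorems \ref{adm} and \ref{stable}(i) give $R=\F_p$, and \eqref{crit} applies.

(ii) Lift $A,B,c_j$ in \eqref{exc} to $\mathcal O$, keeping $A$ and $B$ monic, and let $f_1$ be the resulting product. The $c_j$ are distinct and nonzero, since $\bar f$ has no repeated roots. With $X=A^a/B^b$ we have
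\begin{equation}\label{fa}
f_1^a=B^{sab+a+b}\,X\prod_j(X-c_j)^a.
\end{equation}
So $C_{f_1,p}$ maps onto the curve $Y^p=X\prod_j(X-c_j)^a$. Since $1+sa\le n<p$, this curve has $s+2$ branch points and genus $s(p-1)/2$. As $0<s<n-1$, the Jacobian of $C_{f_1,p}$ is not simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{crit} it suffices to prove that $R=\F_p$. We have just seen this for $d=1$, so let $d>1$.

For $\alpha\in\R_f$ let $\varepsilon_\alpha\in V$ be the characteristic function of $\alpha$ minus the constant $1/n$. Up to a scalar, the only linear relation among these vectors is $\sum\varepsilon_\alpha=0$. For $X\subset\R_f$ let $V_X$ be the span of the $\varepsilon_\alpha$ with $\alpha\in X$. Then $V_X\cap V_{X'}=V_{X\cap X'}$ whenever $X\cup X'\ne\R_f$.

Let $S\subset\R_f$ consist of the roots that reduce to roots of $AB$. Since $\bar f'$ vanishes on $\Cr$, we have $\iota(\varepsilon_\alpha)=\ev(1/(x-\bar\alpha))$. So $R$ preserves $V_S$, by Theorems \ref{adm} and \ref{stable}(ii). By Proposition \ref{shape}, $|S|=1$ or $|S|<2n^2/p$. In both cases $|S|<n/2$.

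Choose a minimal nonempty $X\subset S$ such that $R$ preserves $V_X$. Every $\sigma\in\Gal(f)$ normalizes $R$, so $R$ preserves $V_{\sigma X}$ and $V_{X\cap\sigma X}$. By minimality $X$ is a block, and by (ii) it has one element. By (i), every $\varepsilon_\alpha$ is then an eigenvector of every $u\in R$. Applying $u$ to $\sum\varepsilon_\alpha=0$, we see that all the eigenvalues are equal. Hence $R=\F_p$.
\end{proof}

Corollary \ref{prim} follows, because (i) and (ii) hold in both of its cases.

\begin{ex}\label{cyc}
Let $n\ge5$ and $\ell=2n+1$ both be prime, and let $f\in\Z[x]$ be the minimal polynomial of $2\cos(2\pi/\ell)$. Its Galois group over $\Q$ is cyclic of order $n$, and hence primitive. From $f(2\cos2\varphi)=\sin\ell\varphi/\sin\varphi$ one obtains
$$(2+x)\big(f-2(2-x)f'\big)^2+\ell^2(2-x)f^2=4\ell^2,$$
$$(4-x^2)f''-2(x+1)f'+n(n+1)f=0.$$
Let $\beta$ be a critical point of $f$ modulo a prime $p>\ell$. The first identity gives
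$$\bar f(\beta)^2\big(2+2\ell^2-4n(n+1)\beta\big)=4\ell^2.$$
So $\bar f(\beta)$ is nonzero and determines $\beta$. The second identity gives $\bar f''(\beta)\ne0$. Thus $f$ has Morse reduction at $p$, and $\End(J(C_{f,p}))=\Z[\delta_p]$ for every prime $p>1000n$.
\end{ex}

\begin{ex}
Exceptional Morse polynomials with $B\ne1$ do occur in our range. Let $p=ab+a+b$ be prime with $a>b\ge1$, let $n=a+2$, and put
$$\bar f=x(x-1)\big(x^a-c(x-1)^b\big),\qquad X=x^a/(x-1)^b.$$
As in \eqref{fa}, $\bar f^{\,a}=(x-1)^pX(X-c)^a$. For all but finitely many $c$, the roots of $\bar f$ are simple, and its critical points are $x_0=a/(a-b)$ and the $a$ distinct solutions of $(a+1)X=c$. At these solutions the values of $\bar f^{\,a}$ are distinct, because of the factor $(x-1)^p$. If one of them equals $\bar f(x_0)^a$, then the corresponding solution $x$ satisfies
$$(-a)^a(x-1)^pX^{a+1}=(x_0-1)^pX(x_0)\big(X(x_0)-(a+1)X\big)^a.$$
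This equation does not involve $c$ and fails at $x=0$. So $\bar f$ is Morse for all but finitely many $c$. Taking $b=1001$, we get $p=1002n-1003$, which is prime for infinitely many $n$ by Dirichlet's theorem.
\end{ex}

\end{document}
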